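\documentclass[aps,pra,amsmath,amssymb,reprint]{revtex4-1}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Spin Measurement on the Nitrogen--Vacancy Center through a Non-Cycling Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical measurement of the nitrogen--vacancy (NV) center ends in error when the spin flips before a photon is detected. For this reason the center is probed on its $m_s=0$ cycling transition, and the best protocols also keep a copy of the qubit in a nuclear spin. We show that, once such a copy exists, a transition with very poor cyclicity performs far better. The stretched state $\ket{m_s=+1,m_I=+1/2}$ of a $^{15}$NV center is lost to the meta-stable subspace in 38\% of excitations, but it has no hyperfine flip-flop partner, and microwaves can undo the loss. At 20~mT and zero strain, harmful nuclear flips per detected photon fall more than fifty-fold. For a cavity of cooperativity $0.2$ we bound the measurement error by $1.8\times10^{-6}$. Hanks \emph{et al.} obtained $8\times10^{-3}$ for the same cavity, detector and input state. We also derive a lower bound on the error that holds for arbitrary quantum light and adaptive detection. It shows that repetitive nuclear readout on the cycling transition cannot go below $3\times10^{-5}$ in this setting.
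\end{abstract}

\maketitle

\section{Introduction}

Quantum computers and networks rely on measurement to detect their own faults, and large devices will need measurement errors of $10^{-3}$ or less. The negatively charged NV center in diamond offers long-lived electronic and nuclear spins together with an optical interface, but its readout remains a weak point. Single-shot measurement has been demonstrated by resonance fluorescence \cite{Robledo11} and by spin-to-charge conversion \cite{Zhang21}, with errors of several percent.

A cavity helps by making the reflection of a photon depend on the spin \cite{Sun16,Hanks17,Wong25}. Hanks \emph{et al.} \cite{Hanks17} analyzed this approach with the full electronic structure of the center, for the input
\begin{equation}
\left(\ket{0,\dn}+\ket{+1,\up}\right)/\sqrt2 .
\label{input}
\end{equation}
Here the first label is $m_s$ and the arrow is the $^{15}$N nuclear spin. They found that a fidelity of 99.9\% is reached at cooperativity $C=2$ with ideal detection, and that $C=0.2$ gives 99.2\%. The limit is set by flips of the electronic spin.

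The established way past that limit is to read the nuclear spin repeatedly \cite{Jiang09,Neumann10}. The closest precedent for our work is the resonant version of Robledo \emph{et al.} \cite{Robledo11}, which probes one nuclear orientation on the $m_s=0$ line and leaves the other dark. Repetitive readout is in turn limited by hyperfine flip-flops in the excited state \cite{Hopper18,Monge23,Thiering24}. Their effect has been reduced with strong magnetic fields \cite{Neumann10}, error correction \cite{Holzgrafe19} and better processing of the count record \cite{Zhao24}.

In this work we remove the leading flip-flop by probing a different transition. The ingredients are familiar. Stretched states are standard in atomic physics \cite{Happer72}, and their immunity to flip-flops underlies nuclear polarization of the NV center \cite{Jacques09}. Hyperfine mixing among the low-temperature excited levels has been used for optical nuclear control \cite{Goldman20}, and readout has been stopped at the first click to limit back-action \cite{Blok14}. To our knowledge, the readout scheme below, its error bounds and the limit for arbitrary probes are new.

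Section~\ref{sec:nv} sets out the model, and Section~\ref{sec:readout} introduces the scheme. We bound its error in Section~\ref{sec:analysis}. Section~\ref{sec:limit} shows that non-classical light cannot bring the earlier schemes to the same level, and Section~\ref{sec:discussion} discusses costs and limitations.

\section{The Nitrogen--Vacancy Center and its Nuclear Spin}
\label{sec:nv}

We take the model of Ref.~\cite{Hanks17}, with an axial field of 20~mT and no transverse fields or strain. We restore the hyperfine interaction omitted there, since without it the nucleus would be a perfect memory. Energies and rates are divided by $2\pi$ and quoted in MHz.

The ground and excited state Hamiltonians are
\begin{align}
H_g={}&D_g\left(S_z^2-\tfrac23\right)+ZS_z+H^{\rm hf}_g,\\
H_e={}&D_e\left(S_z^2-\tfrac23\right)+ZS_z+\zeta L_z-\lambda_\parallel L_zS_z+H^{\rm hf}_e\nonumber\\
&+\left[\left(\tfrac{\lambda}{\sqrt2}\{S_+,S_z\}+\tfrac{\Delta}{2}S_-^2\right)\tau_++{\rm h.c.}\right],\\
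H^{\rm hf}_j={}&A_jS_zI_z+\tfrac{a_j}{\sqrt2}\left(S_+I_-+S_-I_+\right).
\end{align}
The excited orbital states $\ket\pm$ have $L_z=\pm1$, and $\tau_+=\ket+\bra-$. The electronic parameters are $D_g=2880$, $D_e=1210$, $Z=562.8$, $\zeta=28$, $\lambda_\parallel=4850$, $\lambda=200$ and $\Delta=1275$. We have normalized $\lambda$ and $\Delta$ to reproduce the level table of Ref.~\cite{Hanks17}.

In the ground state $A_g=3.03$ and $a_g=3.65/\sqrt2=2.58$ \cite{Felton09}. For the excited state we scale the measured $^{14}$N couplings, 40 and 23~MHz \cite{Poggiali17}, by the ratio of nuclear gyromagnetic factors, and take the sign from Ref.~\cite{Thiering24}. This gives $A_e=-56$ and $a_e=-22.8$.

Every excited level radiates at the rate $\Gamma_r=13.2$, leaving both spins unchanged. The lifetimes used in Ref.~\cite{Hanks17} give the following rates into the meta-stable singlets:
\begin{itemize}
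\item $0.613\,\Gamma_r$ from $\ket{+,+1}$ and $\ket{-,-1}$,
\item $1.37\,\Gamma_r$ from $A_1=(\ket{+,-1}-\ket{-,+1})/\sqrt2$,
\item $0.01\,\Gamma_r$ from the orthogonal state $A_2$ and from the $m_s=0$ levels (the pessimistic value of that work).
\end{itemize}
The singlets live for 462~ns and decay to $m_s=0,+1,-1$ with probabilities $0.62$, $0.19$ and $0.19$. These electronic transitions conserve $I_z$.

The ground eigenstates are slightly mixed:
\begin{align}
\ket{0,\up}-\theta_+\ket{+1,\dn},&\qquad \ket{+1,\dn}+\theta_+\ket{0,\up},\nonumber\\
\ket{0,\dn}-\theta_-\ket{-1,\up},&\qquad \ket{-1,\up}+\theta_-\ket{0,\dn},
\label{ground}
\end{align}
where $\theta_\pm=a_g/(D_g\pm Z)$, so that $\theta_+=0.75\times10^{-3}$ and $\theta_-=1.11\times10^{-3}$. We label each eigenstate by its dominant component, and a \emph{nuclear flip} means a change of the arrow in that label. Three levels will recur:
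\begin{equation}
\ket b=\ket{+1,\up},\quad \ket d=\ket{0,\dn},\quad \ket s=\ket{+1,\dn}.
\end{equation}

The Hamiltonian $H_e$ conserves $L_z+S_z+I_z$ modulo 3. Its twelve levels therefore form the three blocks of Table~\ref{blocks}. The important feature is that $\ket{+,+1,\up}$ lies at the end of a chain, two links away from any level with a reversed nucleus.

\begin{table}[t]
\caption{\label{blocks}Blocks of $H_e$ in the basis $\ket{L_z,m_s,m_I}$. Under each state are its diagonal energy and its coupling to the next site. In block III, site 4 couples back to site 1.}
\begin{ruledtabular}
\begin{tabular}{c|cccc}
Site&1&2&3&4\\ \hline
I&$\ket{+,+1,\up}$&$\ket{-,0,\up}$&$\ket{-,+1,\dn}$&$\ket{+,-1,\dn}$\\
&$-3884$&$-835$&$5816$&$4691$\\
&$\lambda$&$a_e$&$\Delta$&\\ \hline
II&$\ket{-,-1,\dn}$&$\ket{+,0,\dn}$&$\ket{+,-1,\up}$&$\ket{-,+1,\up}$\\
&$-5066$&$-779$&$4747$&$5760$\\
&$-\lambda$&$a_e$&$\Delta$&\\ \hline
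III&$\ket{+,+1,\dn}$&$\ket{+,0,\up}$&$\ket{-,-1,\up}$&$\ket{-,0,\dn}$\\
&$-3828$&$-779$&$-5010$&$-835$\\
&$a_e$&$-\lambda$&$a_e$&$\lambda$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Photonic Readout on the Stretched Transition}
\label{sec:readout}

The center couples with strength $g$ to one $\sigma_+$ cavity mode $c$ of frequency $\omega_c$. Each mirror contributes $\kappa/2$ to the energy decay rate. Reflected light is detected with efficiency $\eta$ and transmitted light is discarded. The cooperativity is $C=2g^2/\kappa\Gamma_r$. A resonant two-level transition then reflects with probability $4C^2/(2C+1)^2$, which is the convention of Ref.~\cite{Hanks17}.

We use narrow-band light of frequency $\omega$, weak enough that photons scatter one at a time. For a ground eigenstate $\ket i$ of energy $E_i$, define
\begin{equation}
\ket\psi=\left(E-H_e+\tfrac i2\hat\Gamma\right)^{-1}\ket{+,i},\qquad G_i=\langle +,i|\psi\rangle,
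\label{resolvent}
\end{equation}
where $E=E_i+\omega$ and $\hat\Gamma$ is the total decay operator. If the cavity amplitude is $\alpha$, the excited amplitude is $g\alpha\ket\psi$. For unit incident flux the cavity equation gives
\begin{equation}
\alpha=\frac{-\sqrt{\kappa/2}}{\kappa/2-i(\omega-\omega_c)+ig^2G_i},
\end{equation}
and the reflection amplitude is $1+\sqrt{\kappa/2}\,\alpha$.

We set $\omega-\omega_c=g^2\,{\rm Re}\,G_d$, which cancels the dispersive reflection from $\ket d$. With $u_i=iC\Gamma_r(G_i-{\rm Re}\,G_d)$, the probabilities per incident photon of a click, and of a decay with jump operator $J$, are
\begin{equation}
P_{\rm click}=\frac{\eta|u_i|^2}{|1+u_i|^2},\qquad
P_J=\frac{C\Gamma_r\|J\psi\|^2}{|1+u_i|^2}.
\label{prob}
\end{equation}
Elastic scattering into free space has $\|J\psi\|^2=\Gamma_r|G_i|^2$. Near a resonance $G_d$ is negligible beside $G_i$, so there are
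\begin{equation}
\xi=\eta C
\end{equation}
clicks per elastic scattering event. This holds for every transition, however leaky. Transitions should therefore be compared by their nuclear flips per elastic event.

\subsection{Nuclear flips}

Let us tune the probe to the transition $\ket b\to\ket{+,+1,\up}$. This is site 1 of block I, and it is resonant at $E=-3897$. Writing $\epsilon_n$ for the diagonal energies and scaling $\psi_1=1$, the remaining rows of Eq.~(\ref{resolvent}) give
\begin{align}
\psi_2&=\frac{\lambda}{E-\epsilon_2}=-0.0653,\nonumber\\
\psi_3&=\frac{a_e\psi_2}{E-\epsilon_3-\Delta^2/(E-\epsilon_4)}=-1.56\times10^{-4},\nonumber\\
\psi_4&=\frac{\Delta\psi_3}{E-\epsilon_4}=2.3\times10^{-5}.
\label{amps}
\end{align}
Linewidths and shifts of order $a_e^2$ have been dropped from the GHz denominators.

The nucleus can flip in three ways. The singlet can decay into one of the mixed states (\ref{ground}), the admixed sites can radiate, or the admixed sites can cross to the singlet. In that order, the flips per elastic event are
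\begin{align}
\phi={}&0.613\left(0.62\,\theta_+^2+0.19\,\theta_-^2\right)\nonumber\\
&+\left[(\psi_3+\theta_+\psi_2)^2+\psi_4^2\right]+\tfrac{1.37}{2}(\psi_3-\psi_4)^2\nonumber\\
={}&(3.59+0.43+0.22)\times10^{-7}.
\label{phi}
\end{align}
The 1\% channels add less than $10^{-9}$, and we use the rounded-up value $\phi=4.3\times10^{-7}$.

For comparison, the $\sigma_-$ cycling transition from $\ket{0,\up}$ drives site 2 of the same chain, at $E=-822$. With $\psi_2=1$ we find $\psi_3=3.59\times10^{-3}$ and $\psi_4=-8.3\times10^{-4}$. Counting only the flips that end in the dark levels $m_s=\pm1$ gives
\begin{align}
\phi_0&=(\psi_3+\theta_+)^2+\psi_4^2+0.38\times\tfrac{1.37}{2}(\psi_3-\psi_4)^2\nonumber\\
&=2.47\times10^{-5}.
\label{phi0}
\end{align}
The other three choices of polarization and nuclear orientation are worse (Appendix~\ref{app}). Hence $\phi_0/\phi>50$.

The gain arises because the dominant term of $\phi$ contains the weak ground-state coupling $a_g$ in place of $a_e$. It is additional to the protection given by a strong field. When $Z$ greatly exceeds the fine structure, the same expressions give $\phi\simeq0.50\,a_g^2/Z^2$ and $\phi_0\gtrsim[(a_e-a_g)^2+0.23\,a_e^2]/Z^2$, a ratio of about 230.

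\subsection{The measurement sequence}

The stretched transition scatters only about two photons before the electron is pumped away. Since the nucleus survives, it can be used to steer the electron back. One round consists of three steps:
\begin{itemize}
\item Apply a weak coherent pulse with mean photon number $m$.
\item Wait $3.3~\mu$s for the singlets to empty.
\item Apply microwave $\pi$ pulses on $0\leftrightarrow+1$ and then on $0\leftrightarrow-1$, both selective for $\up$.
\end{itemize}
The last step leaves the $\dn$ levels alone and performs the cycle
\begin{equation}
\ket{0,\up}\to\ket b\to\ket{-1,\up}\to\ket{0,\up}.
\label{cycle}
\end{equation}
We stop at the $k$th click and report $b$. If $N$ rounds pass with fewer than $k$ clicks, we report $d$. The input (\ref{input}) is already a superposition of $\ket b$ and $\ket d$, so it needs no preparation.

Table~\ref{rates} lists the other scattering rates that we need. They are derived in Appendix~\ref{app}.

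\begin{table}[t]
\caption{\label{rates}Scattering rates for a probe resonant with $\ket b$. The upper rows are per elastic event. The lower rows are upper bounds per incident photon, in units of $C$. The rate $\beta_0$ includes singlet decays that return to $\ket b$, while $\beta$ excludes returns to $\ket s$.}
\begin{ruledtabular}
\begin{tabular}{c|ccc}
Level&Nuclear flip&Departure&Entry to $\ket s$\\ \hline
$\ket b$&$\phi=4.3\times10^{-7}$&$\beta_0=0.62$&\\
$\ket s$&$\phi'=4.5\times10^{-5}$&$\beta=0.50$&\\ \hline
$\ket{0,\up}$&$3\times10^{-10}$&$6\times10^{-8}$&\\
$\ket{-1,\up}$&$w_\up=3.3\times10^{-9}$&$2\times10^{-6}$&\\
$\ket d$&$w_\dn=4\times10^{-11}$&$6\times10^{-8}$&$1.15\times10^{-8}$\\
$\ket{-1,\dn}$&$10^{-11}$&$2\times10^{-6}$&$4\times10^{-7}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Analysis of the Measurement Process}
\label{sec:analysis}

We allow two imperfections beyond detector loss. In each round the microwave step fails with probability at most $q$, leaving the electron in an arbitrary level and the nucleus unchanged. There is also a Poisson background of at most $\nu$ clicks per round, from dark counts and residual reflection.

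Coherences created by decay join levels more than 1~GHz apart and average out. We randomize the microwave phases between rounds, so that pulse errors do not add coherently. The populations then follow a Markov chain with the rates above.

Let $\mathcal E_b$ and $\mathcal E_d$ be the error probabilities for the two inputs, so that $1-F=(\mathcal E_b+\mathcal E_d)/2$. We count every nuclear flip as an error. Our bounds therefore also guarantee that the nucleus is left in the reported state.

\subsection{The bright input}

Stop the chain at the first nuclear flip, at the $k$th click or after round $N$, whichever comes first. In $\ket b$ the flip rate is at most $\phi/\xi$ times the click rate. At most $k$ clicks occur, so the probability of a flip from $\ket b$ is at most $k\phi/\xi$.

It remains to show that the clicks do arrive. On resonance $G_b=-2i/(1.617\,\Gamma_r)$. By Eq.~(\ref{prob}), a center held in $\ket b$ for a whole pulse would have on average
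\begin{equation}
Y=\frac{1.53\,mC}{(1+1.24\,C)^2}
\end{equation}
elastic events. Fix $0\le z<1$ and weight each click by $z$. Clicks and departures are competing Poisson processes. The weighted probabilities of staying in $\ket b$ throughout the pulse, and of departing, are therefore
\begin{equation}
Q=e^{-[\beta_0+\xi(1-z)]Y},\qquad R=\frac{\beta_0(1-Q)}{\beta_0+\xi(1-z)}.
\end{equation}
Choose $\mu<1$ such that
\begin{equation}
R\left(0.62+\frac{0.19}{\mu}+\frac{0.19}{\mu^2}\right)+\frac{Q}{\mu^2}\le\mu .
\label{mu}
\end{equation}

At the start of a round, assign the values $v=1,\mu^{-1},\mu^{-2},\mu^{-3}$ to $\ket b$, $\ket{0,\up}$, $\ket{-1,\up}$ and the singlet. Set $v=0$ after a nuclear flip, and let $K$ be the number of clicks so far. A faultless round multiplies the expectation of $z^Kv$ by at most $\mu$. For $\ket b$ this is Eq.~(\ref{mu}), in which a return from the singlet to $\ket b$ is given its worst value, $\mu^{-2}$. For the other levels it follows directly from the cycle (\ref{cycle}).

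A round can be spoiled by a microwave fault, by survival in the singlet ($8\times10^{-4}$) or by off-resonant pumping. For $mC\le50$ these have total probability below $q+10^{-3}$, and they raise $v$ by at most $\mu^{-3}-1$. The factor per round is thus at most
\begin{equation}
\Lambda=\mu+(q+10^{-3})(\mu^{-3}-1).
\end{equation}
By Markov's inequality, the probability of completing $n$ rounds with no flip and $K<k$ is at most $z^{1-k}\Lambda^n$. For $k=1$ we take $z=0$ and $z^0=1$.

Summing this over $n$ bounds the mean number of rounds, and hence the off-resonant flips. Altogether,
\begin{equation}
\mathcal E_b\le\frac{k\phi}{\xi}+z^{1-k}\Lambda^N
+w_\up mC\sum_{n=0}^{N-1}\min\left(1,z^{1-k}\Lambda^n\right).
\label{Eb}
\end{equation}

\subsection{The dark input}

Among the $\dn$ levels only $\ket s$ is near resonance, and the probe empties it. During one visit to $\ket s$, clicks at a rate of at most $\xi$ compete with departure at the rate $\beta$. The visit therefore flips the nucleus with probability at most $\phi'/\beta$. Its clicks are dominated by a geometric variable with generating function
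\begin{equation}
h(y)=\frac{\beta}{\beta-\xi(y-1)},\qquad 1<y<1+\beta/\xi .
\end{equation}

Whatever the history, a round starts a visit through a fault with probability at most $q$, and through optical pumping with Poisson mean at most $4\times10^{-7}mC$. Put $X=NmC$ and $V=Nq+4\times10^{-7}X$. Multiplying the generating functions and applying Markov's inequality gives
\begin{equation}
\mathcal E_d\le\frac{V\phi'}{\beta}+w_\dn X+y^{-k}e^{N\nu(y-1)+V[h(y)-1]}.
\label{Ed}
\end{equation}

With ideal microwaves, no external background and $k=1$, a direct count is sharper. Each visit to $\ket s$ yields a click with probability at most $\xi/(\xi+\beta)$. For $X\le10^4$ the mean number of visits is below $1.2\times10^{-8}X$, including those made by way of $\ket{-1,\dn}$.

The center also leaves $\ket d$ with probability at most $6\times10^{-8}X$. It may then reflect weakly from $\ket{-1,\dn}$ or the singlet, giving at most $4.1\times10^{-6}\xi X$ clicks on average. Hence
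\begin{equation}
\mathcal E_d\le\left(\frac{1.2\times10^{-8}\,\xi}{\xi+\beta}+w_\dn\right)X+3\times10^{-13}\xi X^2 .
\label{Ed0}
\end{equation}
For $\xi\le2$ the rounding of these constants absorbs flips from $\ket s$ and the remaining reflection from $\ket d$.

\subsection{Performance estimate}

\begin{table*}[t]
\caption{\label{results}Upper bounds on $1-F$ from Eq.~(\ref{Eb}), combined with Eq.~(\ref{Ed0}) in the first three rows and Eq.~(\ref{Ed}) in the last two. The values of $z$, $\mu$ and $y$ allow each entry to be checked by substitution. The last two columns are lower bounds for repetitive nuclear readout on the cycling transition with perfect microwaves, using $\phi_0\ge2.4\times10^{-5}$ (Section~\ref{sec:limit}).}
\begin{ruledtabular}
\begin{tabular}{ccc|ccc|ccc|c|c|cc}
$C$&$\eta$&$q=\nu$&$m$&$N$&$k$&$z$&$\mu$&$y$&This work&Ref.~\cite{Hanks17}&Photon counting&Any probe\\ \hline
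0.2&0.92&0&10&160&1&0&0.904&--&$1.8\times10^{-6}$&$8\times10^{-3}$&$6.5\times10^{-5}$&$3.0\times10^{-5}$\\
0.5&0.2&0&8&260&1&0&0.940&--&$3.4\times10^{-6}$&$1.7\times10^{-2}$&$1.2\times10^{-4}$&$1.2\times10^{-5}$\\
2&1&0&4&28&1&0&0.565&--&$1.4\times10^{-6}$&$8\times10^{-4}$&$6.0\times10^{-6}$&$3.0\times10^{-6}$\\ \hline
0.2&0.92&$10^{-3}$&30&240&12&0.3&0.893&3.2&$2.9\times10^{-5}$&&&\\
0.2&0.92&$10^{-2}$&30&300&20&0.4&0.906&2.5&$1.9\times10^{-4}$&&&
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{results} evaluates the bounds. The first row is the realistic cavity and detector of Ref.~\cite{Hanks17}. There $Y=1.965$, $Q=0.206$, $R=0.612$ and $\Lambda=0.9044$. These give $\mathcal E_b\le2.52\times10^{-6}$ and $\mathcal E_d\le1.06\times10^{-6}$, so that
\begin{equation}
1-F\le1.8\times10^{-6}.
\end{equation}
This is more than 4000 times smaller than the error found in Ref.~\cite{Hanks17}, and two orders of magnitude below the value found there at $C=10$.

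Imperfect control is handled by raising $k$. With a 1\% microwave fault probability and 0.01 background clicks in every round, the fidelity at $C=0.2$ still exceeds 99.98\%.

\section{Non-Classical Probes}
\label{sec:limit}

Could the cycling transition match this performance with squeezed or entangled light, photon recycling or a better receiver? The limits of Refs.~\cite{Hope05,Volz11} concern classical light and do not settle the question. We therefore derive one that makes no assumption about the probe.

Let the cavity couple to an emitter through $H_{\rm int}=g(c^\dagger\sigma+\sigma^\dagger c)$, where $\sigma^\dagger\sigma$ projects onto the probed excited levels. We assume the following:
\begin{itemize}
\item One input lies in a set of dark levels, which do not couple to the cavity and which the emitter never leaves.
\item Each probed excited level decays into that set at a rate of at least $f\Gamma_r$, directly or through the singlet.
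\item Light leaving by the second mirror, with jump operator $L=\sqrt{\kappa/2}\,c$, is not collected.
\end{itemize}
Everything else is arbitrary, including photon number, ancillas, feedback and duration. We will show that
\begin{equation}
1-F\ge\frac{1-\sqrt{1-p}}{2}\ge\frac p4,\qquad p=\frac{f}{f+C}.
\label{limit}
\end{equation}

Call the cavity together with all sources, detectors and memories the \emph{apparatus}. From the decays into the dark set, split off jump operators $F_n$ with $\sum_nF_n^\dagger F_n=f\Gamma_r\sigma^\dagger\sigma$. For decay through the singlet, the destination can be drawn at the moment of crossing. Let these jumps raise a flag on the emitter, and let $P$ project onto the raised flag. The flag does not alter the physical dynamics. We have $P\sigma=\sigma P=0$, and all other terms of the evolution commute with $P$.

We now compare the true evolution of the bright input with a fictitious evolution from the same initial state. Put $M=-ig\sqrt{2/\kappa}\,\sigma$, so that
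\begin{equation}
M^\dagger L-L^\dagger M=iH_{\rm int},\qquad M^\dagger M=C\Gamma_r\sigma^\dagger\sigma .
\label{M}
\end{equation}
The fictitious evolution is defined by the replacements
\begin{equation}
H_{\rm int}\to\tfrac12H_{\rm int},\qquad L\to L+M,\qquad F_n\to F_n/\sqrt p .
\end{equation}
Writing $\mathcal D$ for the Lindblad dissipator, Eq.~(\ref{M}) gives
\begin{align}
-\tfrac i2[H_{\rm int},\rho]&+\mathcal D[L+M]\rho=\mathcal D[L]\rho+\mathcal D[M]\rho\nonumber\\
&+[L\rho,M^\dagger]+[M,\rho L^\dagger].
\end{align}
This is a cascaded system \cite{Gardiner93} with the emitter downstream. The last three terms vanish on tracing out the emitter. In the fictitious evolution the apparatus therefore behaves exactly as it does for the dark input.

Purify the true and fictitious states as $\ket\Psi$ and $\ket\Phi$, using the same vacuum baths. The two-sided master equation \cite{Molmer15} states that, for any system operator $W$, $\frac{d}{dt}\bra\Phi W\ket\Psi=\bra\Phi\mathcal K\ket\Psi$ with
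\begin{align}
\mathcal K={}&i(H'W-WH)\nonumber\\
&+\sum_J\left(J'^\dagger WJ-\tfrac12J'^\dagger J'W-\tfrac12WJ^\dagger J\right).
\end{align}
Primes mark the fictitious Hamiltonian and jump operators.

Choose $W=\sqrt p\,(1-P)+P$. Terms common to both evolutions cancel. The Hamiltonians contribute $-\frac i2H_{\rm int}W$, and the mirror loss contributes $(\frac i2H_{\rm int}-\frac12M^\dagger M)W$. Adding the flagged jumps leaves
\begin{align}
\mathcal K&=\left[-\frac{C\sqrt p}{2}+\frac{f}{\sqrt p}-\frac{f}{2\sqrt p}-\frac{f\sqrt p}{2}\right]\Gamma_r\sigma^\dagger\sigma\nonumber\\
&=\frac{f-p(f+C)}{2\sqrt p}\,\Gamma_r\sigma^\dagger\sigma=0 .
\end{align}
Hence $\bra\Phi W\ket\Psi=\sqrt p$ at all times.

The operator $W$ has norm one and acts outside the apparatus. By Uhlmann's theorem \cite{Uhlmann76}, the apparatus states for the two inputs therefore satisfy $\|\sqrt{\rho_b}\sqrt{\rho_d}\|_1\ge\sqrt p$. Their trace distance is then at most $\sqrt{1-p}$ \cite{Fuchs99}, which proves Eq.~(\ref{limit}).

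For weak light and photon counting, the flip precedes the first click with probability $f/(f+\xi)$, and the mean error is at least half of this. At $\eta=1$ that value is $p/2$, so more elaborate optics can gain at most a factor of two.

If the electron alone is measured, with $m_s=+1$ dark, then $f\ge0.19\times0.01$. At $C=0.2$ the error is at least $2.3\times10^{-3}$. In resonant repetitive readout \cite{Robledo11}, the dark set consists of the $m_s=\pm1$ levels of the unprobed nuclear orientation. Then $f=\phi_0$, which gives the last two columns of Table~\ref{results}. At $C=0.2$ our error is 36 times below the photon-counting limit of that method and 16 times below its limit for any probe. The comparison favors the earlier method, because off-resonant excitation of the dark input is counted only against ours.

\section{Discussion}
\label{sec:discussion}

When the qubit is copied in a nuclear spin, the relevant measure of a transition is its number of nuclear flips per detected photon. By this measure the stretched transition of the NV center is more than fifty times better than its cycling transition. In the model of Ref.~\cite{Hanks17}, extended to include the hyperfine interaction, it gives errors of a few parts per million without strong coupling.

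These are theoretical results, and they come with several costs and conditions:
\begin{itemize}
\item The input must have the correlated form (\ref{input}). A bare electronic qubit needs an initialized nucleus and one controlled-NOT gate, whose errors add to ours. The nucleus cannot hold another qubit meanwhile.
\item The measurement is slower. At about $5~\mu$s per round, the first row of Table~\ref{results} takes up to $0.8$~ms, against $25~\mu$s in Ref.~\cite{Hanks17}.
\item The protection relies on the threefold symmetry. A strain term $\delta(\tau_++\tau_+^\dagger)$ couples $\ket{+,+1,\up}$ to $\ket{+,+1,\dn}$ at third order, with strength about $6\times10^{-4}\delta$ across a 56~MHz gap. We estimate that $\phi$ doubles at $\delta\approx45$~MHz, so electrical tuning \cite{Bassett11} would be needed.
\item A transverse field $B_\perp$ mixes $\ket{0,\up}$ and $\ket{0,\dn}$ with an estimated amplitude $0.4\,B_\perp/{\rm mT}$. The full gain at 20~mT requires $B_\perp\lesssim1~\mu$T.
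\item Off-resonant pumping of $\ket d$ keeps our bound above $10^{-6}$ as $C$ grows. We have not shown an advantage over idealized repetitive readout for $C$ much larger than 2.
\item Ionization, spectral diffusion and phonon-induced orbital mixing lie outside the model.
\end{itemize}

The prediction $\phi\ll\phi_0$ does not involve the cavity. It could be tested on a strain-tuned center by comparing nuclear relaxation per fluorescence photon on the two transitions.

\appendix
\section{Scattering Amplitudes}
\label{app}

Each case below solves Eq.~(\ref{resolvent}) within one block of Table~\ref{blocks}, by elimination as in Eq.~(\ref{amps}). Radiative amplitudes are projected onto the eigenstates (\ref{ground}). The ground energies are $1524$ for $\ket b$, $1521$ for $\ket s$, $-1920$ for $m_s=0$, $396$ for $\ket{-1,\up}$ and $399$ for $\ket{-1,\dn}$.

\emph{Near-resonant levels.} For $\ket b$, the departure rate is $0.613+1.01\,\psi_2^2=0.617$, and the linewidth is $1.617\,\Gamma_r$.

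The level $\ket s$ drives site 1 of block III at $E=-3900$, which is 59~MHz below resonance. With $\psi_1=1$ we have $\psi_2=7.3\times10^{-3}$, $|\psi_3|<10^{-4}$ and $\psi_4=-0.065$. Radiative flips contribute $(\psi_2-\theta_+)^2=4.3\times10^{-5}$, and the singlet adds $1.1\times10^{-6}$. The net departure rate is $0.81\times0.613+\psi_4^2=0.50$. The real parts of $G_s$ and $G_d$ have the same sign, so there are at most $\xi$ clicks per elastic event.

\emph{Off-resonant levels.} Here $\psi$ is unscaled, in MHz$^{-1}$. Since ${\rm Re}\,u_i\ge0$, Eq.~(\ref{prob}) gives $P_J/C\le\Gamma_r\|J\psi\|^2$.

The level $\ket d$ drives block II with the vector $(0,1,-\theta_-,0)$ at $E=-7341$. We find $|\psi_1|=1.34\times10^{-5}$, $\psi_2=-1.53\times10^{-4}$ and $\psi_3=-2.0\times10^{-7}$. The rate into the singlet is
\begin{equation}
\Gamma_r^2\left(0.613\,\psi_1^2+0.01\,\psi_2^2\right)=6.0\times10^{-8},
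\end{equation}
and a fraction $0.19$ of this enters $\ket s$. The departure rate is $0.38$ times the singlet rate plus $\Gamma_r^2\psi_1^2$, or $5.4\times10^{-8}$. Radiative flips contribute $\Gamma_r^2(\psi_3+\theta_-\psi_2)^2=2.4\times10^{-11}$, and crossing from $A_1$ adds $0.6\times10^{-11}$.

The level $\ket{0,\up}$ drives block III with $(-\theta_+,1,0,0)$ at the same energy. Here $\psi_1=-7.8\times10^{-7}$, $\psi_2=-1.53\times10^{-4}$ and $|\psi_3|=1.3\times10^{-5}$. The flip rate is $\Gamma_r^2[(\psi_1+\theta_+\psi_2)^2+0.613\,\psi_1^2]=2\times10^{-10}$.

The level $\ket{-1,\dn}$ drives site 4 of block I at $E=-5023$. We find $\psi_4=-1.05\times10^{-4}$, $\psi_3=1.23\times10^{-5}$ and $|\psi_{1,2}|<10^{-7}$. The singlet rate is $1.65\times10^{-6}$. The rate into $\ket s$ is $0.19$ times this plus $\Gamma_r^2\psi_3^2$, or $3.4\times10^{-7}$.

The level $\ket{-1,\up}$ drives block II with $(0,\theta_-,1,0)$ at $E=-5026$, giving $\psi_3=-1.04\times10^{-4}$. Site 1 is only 49~MHz from resonance and must be kept. Its effective drive has magnitude
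\begin{equation}
\frac{\lambda\,(\theta_-+a_e\psi_3)}{|E-\epsilon_2|}=1.64\times10^{-4},
\end{equation}
so that $|\psi_1|=3.25\times10^{-6}$. It causes flips at the rate $1.613\,\Gamma_r^2|\psi_1|^2=3.0\times10^{-9}$. Site 2 adds at most $2.1\times10^{-10}$.

The click probability of an off-resonant level is at most $\xi C\,\Gamma_r^2|G_i-{\rm Re}\,G_d|^2$. The factor multiplying $\xi C$ is $4\times10^{-12}$ for $\ket d$ and $4\times10^{-7}$ for $\ket{-1,\dn}$. For the singlet, where $G_i=0$, it is $4.1\times10^{-6}$.

\emph{Cycling transitions.} In the three cases not covered by Eq.~(\ref{phi0}), we scale the driven site to unit amplitude:
\begin{itemize}
\item For $\ket{0,\dn}$ with $\sigma_+$ light (block II), $\psi_3=4.33\times10^{-3}$ and $\psi_4=-8.5\times10^{-4}$. Equation~(\ref{phi0}) with $\theta_-$ in place of $\theta_+$ gives $3.7\times10^{-5}$.
\item For $\ket{0,\up}$ with $\sigma_+$ light (block III), $\psi_1=-8.0\times10^{-3}$. Then $(\psi_1+\theta_+)^2+0.38\times0.613\,\psi_1^2=6.7\times10^{-5}$.
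\item For $\ket{0,\dn}$ with $\sigma_-$ light (block III), $\psi_3=-5.8\times10^{-3}$. Then $(\psi_3+\theta_-)^2+0.38\times0.613\,\psi_3^2=3.0\times10^{-5}$.
\end{itemize}

The sign of $a_e/a_g$ rests on an \emph{ab initio} calculation. Reversing it gives $\phi=3.9\times10^{-7}$, $\phi'=6.6\times10^{-5}$ and $\phi_0=1.4\times10^{-5}$, so the stretched transition would still be 35 times better.

\end{document}
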